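\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\bn}{{\boldsymbol\nu}}
\newcommand{\be}{{\boldsymbol\eta}}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\oH}{\omega_{H^\infty}}
\newcommand{\oB}{\omega_{\rm BIP}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
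\numberwithin{equation}{section}

\begin{document}

\title[Optimal angles and dilations]{Optimal angles and dilations for the
multivariable $H^\infty$ functional calculus on arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Let $(A_1,\ldots,A_d)$ be a commuting family of sectorial operators with a
bounded $H^\infty$ joint functional calculus on an arbitrary Banach space $X$.
First we show that the optimal domain of this calculus is described by one
compact convex subset of $\R^d$. In particular the optimal joint angles are the
optimal angles of the individual operators, with no $R$-sectoriality assumption.
Second, for any larger angles $\nu_k$ and any $1\leq p<\infty$, we dilate
$(A_1,\ldots,A_d)$ into a family on $L^p([0,1];X)$ with a bounded
$C_0(\partial\Sigma_{\nu_1}\times\cdots\times\partial\Sigma_{\nu_d})$ functional
calculus. This removes reflexivity and $K$-convexity from a theorem of Arrigoni
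and Le Merdy. Third, we show that these results are sharp. In particular, for
$1<p\neq2<\infty$, we construct operators on $L^p$ which are sectorial of type
$0$ and have any prescribed $H^\infty$ angle.
\end{abstract}

\vskip 0.5cm
\noindent
{\it 2020 Mathematics Subject Classification:} 47A60, 47A20, 47D03.

\section{Introduction}

The subject of this paper is the $H^\infty$ joint functional calculus of a
commuting family $\A=(A_1,\ldots,A_d)$ of sectorial operators on a Banach space
$X$. This calculus goes back to D.~Albrecht \cite{Al} and was developed in
\cite{FMI,LLLM,KW,ArLM1}. In general its boundedness does not follow from that of
the calculus of each $A_k$ \cite[Theorem 3.9]{LLLM}. When it is bounded, two
questions arise: how small can the domain of the functions be taken, and does the
calculus come from a dilation?

O.~Arrigoni and C.~Le Merdy \cite{ArLM2} answered both questions under additional
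assumptions. Extending \cite[Proposition 5.1]{KW}, they proved that if each $A_k$
is $R$-sectorial, then the angles of the joint calculus can be reduced to any
angles larger than the $R$-types \cite[Theorem 3.1]{ArLM2}. Extending the work of
A.~Fr\"ohlich and L.~Weis \cite{FW}, they proved that if $X$ is reflexive and
$K$-convex and the angles are $<\frac\pi2$, then the semigroups $(e^{-tA_k})_t$
dilate into commuting bounded groups on $L^2(\Omega;X)$ whose negative generators
have a bounded $H^\infty(\Sigma_{\pi/2}\times\cdots\times\Sigma_{\pi/2})$ joint
calculus \cite[Theorem 5.3]{ArLM2}. Related dilation theorems also restrict the
geometry of $X$, or else leave the class of Bochner spaces. The isometric
dilations of \cite{AFLM} require $X$ to be reflexive and $X,X^*$ to have finite
cotype. The recent characterization of \cite{LMR}, for families of Ritt$_E$
operators, is set on UMD spaces. The dilations of \cite[Chapter 5]{KLW} act on
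generalized square function spaces attached to a Euclidean structure.

Our purpose is to answer the two questions on every Banach space. On the one hand,
Theorem \ref{Angle} attaches to $\A$ a compact convex set $K(\A)\subset\R^d$. The
calculus is bounded on $\{z:{\rm Arg}(z)\in G\}$ for every open convex set
$G\supset K(\A)$, and it is unbounded there if $K(\A)\not\subset\overline G$.
Consequently the joint calculus is bounded on
$\Sigma_{\theta_1}\times\cdots\times\Sigma_{\theta_d}$ as soon as each $\theta_k$
exceeds the $H^\infty$ angle $\oH(A_k)$. This contains \cite[Theorem 3.1]{ArLM2}.
The model for this result is the one-variable theorem of Cowling, Doust, McIntosh
and Yagi relating $\oH$ to imaginary powers \cite[Theorem 5.4]{CDMY}.

On the other hand, Theorem \ref{Dilation} provides a dilation of $\A$ on
$L^p([0,1];X)$, for any $X$, any $1\leq p<\infty$ and any angles
$\nu_k>\oH(A_k)$. The dilating family has a bounded calculus for all continuous
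functions on a product of rays. This yields a characterization of the joint
calculus with no side condition (Corollary \ref{Char}), and
\cite[Theorem 5.3]{ArLM2} with no assumption on $X$ (Corollary \ref{Groups}). In
\cite{ArLM2}, $K$-convexity makes a space of Gaussian sums complemented in
$L^2(\Omega;X)$. We use instead a sequence of idempotents whose kernels decay
exponentially off the diagonal, so that Schur's test applies whatever $X$ is. As
in \cite{FW,ArLM2}, and in contrast with \cite{AFLM}, the resulting groups are
bounded but need not be isometric.

Three further improvements suggest themselves, and we show that all are false.
First, the angle reduction does not extend to the limit angles, even on Hilbert
space (Proposition \ref{Endpoint}). Second, $\oH(A_k)$ cannot be replaced by the
sectoriality angle $\omega(A_k)$, even on $L^p$. Operators with
$\omega(A)<\oH(A)<\pi$ were found by N.~Kalton on a uniformly convex space
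\cite{Ka}, and by Kalton, Lorist and Weis on a closed subspace of $L^p$
\cite[Chapter 6]{KLW}. To our knowledge the case of $L^p$ itself was open, see
\cite[Problem 1]{Fa}. Theorem \ref{Gap} settles it. Third, Theorem \ref{NoConv}
shows that for a bounded analytic semigroup on $L^p$, a dilation into a group with
a bounded $C_0(i\R)$ calculus does not force $\oH(A)<\frac\pi2$. Thus the
$R$-sectoriality assumption in the converse results
\cite[Theorem 5.5 and Corollary 5.6]{ArLM2} cannot simply be dropped.

\section{Preliminaries, functional calculus and imaginary powers}

Banach spaces are complex and $B(X)$ is the algebra of bounded operators on $X$.
We write $R(z,A)=(z-A)^{-1}$, and $\Ran(A)$ for the range of $A$. The supremum of
$|f|$ on a set $\mathcal O$ is denoted by $\norm f_{\infty,\mathcal O}$. The
letter $C$ stands for constants which may change from line to line.

We will use Schur's test in the following form. Let $S$ be a $\sigma$-finite
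measure space and let $\kappa\geq0$ be a symmetric function on $S\times S$ with
$\int_S\kappa(s,s')\,ds'\leq c$ for all $s$. Then any measurable $B(X)$-valued
kernel whose norm is dominated by $\kappa$ defines an operator of norm $\leq c$ on
$L^p(S;X)$, for any $1\leq p<\infty$.

For $\theta\in(0,\pi)$, let $\Sigma_\theta=\{z\neq0:|{\rm Arg}(z)|<\theta\}$. A
closed densely defined operator $A$ is sectorial of type $\omega\in[0,\pi)$ if for
each $\theta\in(\omega,\pi)$, the operators $zR(z,A)$ exist and are uniformly
bounded for $z\notin\overline{\Sigma_\theta}$. The smallest type is denoted by
$\omega(A)$. We refer to \cite{Haa} for the one-variable theory.

Let $\A=(A_1,\ldots,A_d)$ be a family of sectorial operators on $X$ with commuting
resolvents and let $\bo=(\omega(A_1),\ldots,\omega(A_d))$. Bold letters denote
$d$-tuples of angles smaller than $\pi$, compared coordinatewise, and
$\Sigma_\bt=\Sigma_{\theta_1}\times\cdots\times\Sigma_{\theta_d}$. The algebra
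$H_0^\infty(\Sigma_\bt)$ consists of the holomorphic functions satisfying
$|f(z)|\leq C\exp(-\delta\sum_k|\log|z_k||)$ for some $C,\delta>0$. For such an
$f$ and for $\bo<\bn<\bt$, one sets
\begin{equation}\label{Cauchy}
f(\A)=\frac1{(2\pi i)^d}\int_{\prod_k\partial\Sigma_{\nu_k}}
f(z)\prod_{k=1}^dR(z_k,A_k)\,dz_1\cdots dz_d.
\end{equation}
Next, $H^\infty_{0,1}(\Sigma_\bt)$ is the algebra of all sums
$f=\sum_{\Lambda\subset\{1,\ldots,d\}}f_\Lambda$, where $f_\emptyset$ is constant
and $f_\Lambda\in H_0^\infty(\prod_{k\in\Lambda}\Sigma_{\theta_k})$. Applying
(\ref{Cauchy}) to the subfamilies $(A_k)_{k\in\Lambda}$ gives a unital
homomorphism $f\mapsto f(\A)$ on this algebra \cite[Lemma 2.1]{ArLM1}.

\begin{definition}
Let $\bt>\bo$. The family $\A$ admits an $H^\infty(\Sigma_\bt)$ joint functional
calculus if for some $M\geq1$,
\begin{equation}\label{FC}
\norm{f(\A)}\leq M\norm f_{\infty,\Sigma_\bt},\qquad
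f\in H^\infty_{0,1}(\Sigma_\bt).
\end{equation}
If $\bt\geq\bo$ with equality in some coordinate, the same expression means that
(\ref{FC}) holds for all larger angles with a common $M$. We say that $\A$ admits
a joint functional calculus if (\ref{FC}) holds for some $\bt>\bo$.
\end{definition}

For a single operator $A$, the infimum of the admissible angles is denoted by
$\oH(A)$.

Let $E_k$ be the operation of letting $z_k$ tend to $0$. Then
\begin{equation}\label{Comp}
f_\Lambda=\prod_{k\in\Lambda}(I-E_k)\prod_{k\notin\Lambda}E_k\,f,
\qquad\hbox{hence}\qquad\norm{f_\Lambda}_\infty\leq2^{|\Lambda|}\norm f_\infty.
\end{equation}
Thus (\ref{FC}) holds for some $M$ if and only if each subfamily satisfies such an
estimate on the corresponding algebra $H_0^\infty$.

We now recall the imaginary powers. Assume (\ref{FC}) and set
$X_1=\bigcap_k\overline{\Ran(A_k)}$. The functions
$$
\Phi_m(z)=\prod_{k=1}^d\frac{m^2z_k}{(m+z_k)(1+mz_k)},\qquad m\geq1,
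$$
are uniformly bounded on any $\Sigma_\be$. The operators $\Phi_m(\A)$ map $X$ into
$X_1$ and tend strongly to the identity on $X_1$. For $s\in\R^d$ write
$z^{is}=\prod_kz_k^{is_k}$. If $g\in H_0^\infty(\Sigma_\be)$ with $\be>\bo$, then
$(z^{is}\Phi_mg)(\A)\to(z^{is}g)(\A)$ in norm, by dominated convergence in
(\ref{Cauchy}). It follows that $g(\A)X\subset X_1$ and that
$$
\A^{is}x=\lim_m(z^{is}\Phi_m)(\A)x,\qquad x\in X_1,
$$
defines a group of operators on $X_1$, with
$\norm{\A^{is}}\leq C\exp(\sum_k\theta_k|s_k|)$ and
\begin{equation}\label{BIP}
(z^{is}g)(\A)=\A^{is}g(\A),\qquad g\in H_0^\infty(\Sigma_\be),\ \be>\bo.
\end{equation}
The operator $\A^{is}$ is the product of the restrictions to $X_1$ of the
operators $A_k^{is_k}\in B(\overline{\Ran(A_k)})$. For a single operator we set
$\oB(A)=\limsup_{|s|\to\infty}|s|^{-1}\log\norm{A^{is}}$, with $\oB(0)=0$. Then
$0\leq\oB(A)\leq\oH(A)$.

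\section{Angle reduction and the optimal domain}

In this section $\A$ admits a joint functional calculus. If $X_1\neq\{0\}$, we set
$$
h(s)=\lim_{t\to\infty}\frac1t\log\norm{\A^{-its}},\qquad
K(\A)=\{y\in\R^d\,:\,s\cdot y\leq h(s)\ \hbox{for all }s\in\R^d\}.
$$
The limit exists by Lemma \ref{Growth} below. If $X_1=\{0\}$, we set
$K(\A)=\emptyset$.

Let $G$ be a non empty open convex set with $\overline G\subset(-\pi,\pi)^d$ and
let
$$
\Sigma_G=\{z\in(\C\setminus\{0\})^d\,:\,
({\rm Arg}(z_1),\ldots,{\rm Arg}(z_d))\in G\}.
$$
We say that $\A$ satisfies an {\it $H^\infty(\Sigma_G)$ estimate} if there is a
constant $C$ such that $\norm{f(\A)}\leq C\norm f_{\infty,\Sigma_G}$ whenever
$f\in H_0^\infty(\Sigma_\be)$, $\be>\bo$ and $\Sigma_G\subset\Sigma_\be$.

\begin{theorem}\label{Angle}
Let $X$ be a Banach space and let $\A=(A_1,\ldots,A_d)$ be a commuting family of
sectorial operators on $X$ which admits a joint functional calculus.
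\begin{itemize}
\item[(1)] If $K(\A)\subset G$, then $\A$ satisfies an $H^\infty(\Sigma_G)$
estimate. Conversely, such an estimate implies $K(\A)\subset\overline G$.
\item[(2)] If $\max\{\omega(A_k),\oB(A_k)\}<\theta_k<\pi$ for all $k$, then $\A$
admits an $H^\infty(\Sigma_\bt)$ joint functional calculus. In particular this
holds whenever $\oH(A_k)<\theta_k<\pi$ for all $k$.
\end{itemize}
\end{theorem}

The condition $\theta_k\geq\oH(A_k)$ is obviously necessary in (2). The proof of
the theorem comes after two lemmas. As in \cite[Theorem 5.4]{CDMY}, the idea is to
play the growth of the imaginary powers against the decay of a Fourier transform.

\begin{lemma}\label{Growth}
Assume that $X_1\neq\{0\}$. Then $h$ is well defined, $K(\A)$ is a non empty
compact convex set, and $h(s)=\max\{s\cdot y:y\in K(\A)\}$. For any
$\varepsilon>0$ there is a constant $C_\varepsilon$ such that
$\norm{\A^{-is}}\leq C_\varepsilon e^{h(s)+\varepsilon|s|}$ for all $s\in\R^d$.
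\end{lemma}

\begin{proof}
The function $\ell(s)=\log\norm{\A^{-is}}$ is subadditive and
$\ell(s)+\ell(-s)\geq0$, so $|\ell(s)|\leq c(1+|s|)$ for some $c$. By Fekete's
lemma the limit $h(s)$ exists. The function $h$ is sublinear and
$|h(s)|\leq c|s|$, hence $h$ is $c$-Lipschitz. By the Hahn--Banach theorem it is
the support function of $K(\A)$.

Fix a finite $\varepsilon$-net of the unit sphere. Write $s=tu$ with $t\geq0$ and
$|u|=1$, and take $u'$ in the net with $|u-u'|\leq\varepsilon$. With constants
independent of $s$, we have
$$
\ell(s)\leq\ell(tu')+c(1+\varepsilon t)\leq t\,h(u')+(1+c)\varepsilon t+C
\leq h(s)+(1+2c)\varepsilon|s|+C.
$$
Since $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\begin{lemma}\label{Decomp}
Let $\be>\bo$ and $f\in H_0^\infty(\Sigma_\be)$. There is a family
$(g_s)_{s\in\R^d}$ of functions, belonging to $H_0^\infty(\Sigma_\bt)$ for every
$\bt$, such that
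\begin{equation}\label{Rep}
f(\A)=\int_{\R^d}(z^{is}g_s)(\A)\,ds,
\end{equation}
and such that for every $\bt$, every $s\in\R^d$ and every
$y\in\prod_k(-\eta_k,\eta_k)$,
\begin{equation}\label{gs}
\norm{g_s}_{\infty,\Sigma_\bt}\leq c_d\,e^{s\cdot y}
\sup\{|f(z)|\,:\,{\rm Arg}(z_k)=y_k\ \hbox{for all }k\}.
\end{equation}
Here $c_d$ only depends on $d$.
\end{lemma}

\begin{proof}
Let $F(w)=f(e^{w_1},\ldots,e^{w_d})$. Then $|F(w)|\leq Ce^{-\delta|\re w|}$ on the
tube $\{|\im w_k|<\eta_k\}$, for some $\delta>0$. Write
$\zeta^2=\sum_k\zeta_k^2$ for $\zeta\in\C^d$. For $w\in\C^d$ and $y$ as in the
statement, set
$$
F_s(w)=\frac1{(2\pi)^d}\int_{\R^d+iy}F(v)\,e^{-is\cdot v}\,e^{-(v-w)^2}\,dv.
$$
This is an entire function of $w$, and by Cauchy's theorem it does not depend on
$y$. Let $g_s(z)=F_s(\log z_1,\ldots,\log z_d)$. If $|\im w_k|<\pi$ for all $k$,
then
$$
|F_s(w)|\leq e^{4\pi^2d}\,e^{s\cdot y}\int_{\R^d}|F(u+iy)|\,e^{-|u-\re w|^2}\,du.
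$$
This gives (\ref{gs}), as well as
\begin{equation}\label{Fs}
|F_s(w)|\leq Ce^{s\cdot y}e^{-\delta|\re w|}.
\end{equation}
Hence $g_s\in H_0^\infty(\Sigma_\bt)$ for every $\bt$.

Let $w$ belong to the tube and take $y=\im w$. Fourier inversion for the Schwartz
function $u\mapsto F(u+iy)e^{-|u-\re w|^2}$, at the point $\re w$, gives
$F(w)=\int_{\R^d}e^{is\cdot w}F_s(w)\,ds$. Now fix $\bo<\bn<\be'<\be$ and apply
(\ref{Fs}) with $y_k=-\eta_k'\,{\rm sgn}(s_k)$. When $|\im w_k|=\nu_k$ for all
$k$, we obtain
$$
|e^{is\cdot w}F_s(w)|\leq Ce^{-\sum_k(\eta_k'-\nu_k)|s_k|}\,e^{-\delta|\re w|}.
$$
We may therefore apply Fubini's theorem in (\ref{Cauchy}), which yields
(\ref{Rep}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Angle}]
(1) If $X_1=\{0\}$, then $f(\A)=0$ for all $f\in H_0^\infty(\Sigma_\be)$ and there
is nothing to prove. Otherwise, assume that $K(\A)\subset G$ and choose
$\varepsilon>0$ such that $G$ contains the closed $2\varepsilon$-neighbourhood of
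$K(\A)$. Then $\inf_{y\in G}s\cdot y\leq-h(-s)-2\varepsilon|s|$. Let
$f\in H_0^\infty(\Sigma_\be)$ with $\be>\bo$ and $\Sigma_G\subset\Sigma_\be$.
Using (\ref{FC}) and taking the infimum over $y\in G$ in (\ref{gs}), we get
$$
\norm{g_s(\A)}\leq Mc_d\,e^{-h(-s)-2\varepsilon|s|}\norm f_{\infty,\Sigma_G}.
$$
By (\ref{BIP}) and Lemma \ref{Growth}, this implies
$\norm{(z^{is}g_s)(\A)}\leq Mc_dC_\varepsilon e^{-\varepsilon|s|}
\norm f_{\infty,\Sigma_G}$. The $H^\infty(\Sigma_G)$ estimate follows from
(\ref{Rep}).

Conversely, apply this estimate to $z^{-is}\Phi_m$ and let $m\to\infty$. We find
$\norm{\A^{-is}}\leq C\sup_{y\in G}e^{s\cdot y}$. Hence
$h(s)\leq\sup_{y\in G}s\cdot y$ for all $s$, which means that
$K(\A)\subset\overline G$.

\smallskip
(2) Since $\norm{\A^{is}}\leq\prod_k\norm{A_k^{is_k}}$, the set $K(\A)$ is
included in $\prod_k[-\oB(A_k),\oB(A_k)]$. Applying (1) with
$G=\prod_k(-\theta_k,\theta_k)$ and $\be=\bt$ gives the required estimate on
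$H_0^\infty(\Sigma_\bt)$. The same argument applies to each subfamily, and we
conclude by (\ref{Comp}).
\end{proof}

\begin{remark}
(1) If $A_k$ has an $H^\infty$ functional calculus and is $R$-sectorial of
$R$-type $\omega_k$, then $\oH(A_k)\leq\omega_k$ by \cite[Proposition 5.1]{KW}. So
Theorem \ref{Angle} contains \cite[Theorem 3.1]{ArLM2}. It also applies to
operators which are not $R$-sectorial at all. For instance, left multiplication
$A$ by ${\rm diag}(2^{-i})$ on the trace class $S^1$ satisfies $\oH(A)=0$. If the
operators $2^{-j}(2^{-j}+A)^{-1}$ were $R$-bounded, then applying them to the
columns of a matrix would make $[(1+2^{j-i})^{-1}]_{i,j}$ a bounded Schur
multiplier on $S^1$. This is false, because the triangular truncation is unbounded
on $S^1$.

(2) The set $K(\A)$ need not be a product of intervals. If $A_k$ is multiplication
by $z_k$ on $L^2(\Sigma_G)$, then $K(\A)=\overline G$. Thus part (1) of the
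theorem is stronger than any statement on products of sectors.
\end{remark}

We finally show that part (2) does not extend to the limit angles.

\begin{proposition}\label{Endpoint}
Let $\theta_1,\theta_2\in(0,\pi)$. There is a commuting pair $(A_1,A_2)$ of
sectorial operators on Hilbert space, with a joint functional calculus, such that
each $A_k$ admits an $H^\infty(\Sigma_{\theta_k})$ functional calculus but
$(A_1,A_2)$ admits no $H^\infty(\Sigma_{\theta_1}\times\Sigma_{\theta_2})$ joint
functional calculus.
\end{proposition}

\begin{proof}
By \cite{Pet}, there are two commuting polynomially bounded operators $T_1,T_2$ on
Hilbert space such that $T_1T_2$ is not polynomially bounded. Let
$\varphi_k(\zeta)=\bigl(\frac{1+\zeta}{1-\zeta}\bigr)^{2\theta_k/\pi}$, which maps
the unit disc $\D$ conformally onto $\Sigma_{\theta_k}$. Let $r_n\uparrow1$ and
let $A_k$ be the Hilbertian direct sum of the operators $\varphi_k(r_nT_k)$. We
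have $\norm{f(\varphi_k(r_nT_k))}\leq C\norm f_{\infty,\Sigma_{\theta_k}}$ for all
$n$ and all $f\in H^\infty(\Sigma_{\theta_k})$. Hence $A_k$ is sectorial of type
$\theta_k$ and admits an $H^\infty(\Sigma_{\theta_k})$ functional calculus. On
Hilbert space, this implies a joint functional calculus for all larger angles
\cite{LLLM}.

Let $q$ be a polynomial. The functions
$q\bigl(\varphi_1^{-1}(z_1)\varphi_2^{-1}(z_2)\bigr)\Phi_m(z)$ belong to
$H_0^\infty(\Sigma_\be)$ for some $\be>\bt$, and they are bounded by
$C\norm q_{\infty,\D}$ on $\Sigma_\bt$. Their suprema on $\Sigma_{\bt'}$ tend to
their suprema on $\Sigma_\bt$ when $\bt'\downarrow\bt$. If $(A_1,A_2)$ had an
$H^\infty(\Sigma_\bt)$ joint functional calculus, then restricting to the $n$-th
summand and letting $m\to\infty$ would give
$\norm{q(r_n^2T_1T_2)}\leq C\norm q_{\infty,\D}$. Letting $n\to\infty$, we reach a
contradiction.
\end{proof}

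\section{Bounded $H^\infty$ functional calculus and dilation on arbitrary spaces}

We first describe the operators into which we dilate. Given $\bn\in(0,\pi)^d$, let
$\Gamma_\bn=\partial\Sigma_{\nu_1}\times\cdots\times\partial\Sigma_{\nu_d}$. Each
factor is a union of two closed rays, and $\lambda_1,\ldots,\lambda_d$ denote the
coordinate functions.

Let $Y$ be a Banach space and let $\rho\colon C_0(\Gamma_\bn)\to B(Y)$ be a
bounded homomorphism. Assume that $\rho$ is non degenerate, that is, the vectors
$\rho(g)y$ span a dense subspace. The formula $\rho(f)\rho(g)y=\rho(fg)y$ extends
$\rho$ to a unital homomorphism on $C_b(\Gamma_\bn)$, with the same norm. This
extension turns bounded, locally uniform convergence into strong convergence. In
particular the pseudo-resolvent $z\mapsto\rho((z-\lambda_k)^{-1})$ satisfies
$t\rho((t+\lambda_k)^{-1})\to I$ strongly as $t\to\infty$. It is therefore the
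resolvent of a densely defined operator $B_k$, which is sectorial of type $\nu_k$
and has spectrum in $\partial\Sigma_{\nu_k}$.

In this situation we say that $\B=(B_1,\ldots,B_d)$ {\it admits a
$C_0(\Gamma_\bn)$ functional calculus}. By Cauchy's formula, $f(\B)=\rho(f)$ for
all $f\in H^\infty_{0,1}(\Sigma_\be)$ with $\be>\bn$. Hence $\B$ admits an
$H^\infty(\Sigma_\bn)$ joint functional calculus. If $\nu_k=\frac\pi2$, then
$-B_k$ generates the bounded $C_0$-group $U^k_t=\rho(e^{-t\lambda_k})$, as one
sees by taking Laplace transforms.

\begin{definition}
Let $\bn>\bo$. A $\bn$-dilation of $\A$ on $Y$ consists of a family $\B$ on $Y$
with a $C_0(\Gamma_\bn)$ functional calculus and of bounded maps $J\colon X\to Y$
and $Q\colon Y\to X$ such that
\begin{equation}\label{Dil}
\prod_{k\in\Lambda}R(z_k,A_k)=Q\prod_{k\in\Lambda}R(z_k,B_k)\,J
\end{equation}
for all $\Lambda\subset\{1,\ldots,d\}$ and all
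$z_k\notin\overline{\Sigma_{\nu_k}}$.
\end{definition}

The case $\Lambda=\emptyset$ says that $QJ=I$. By (\ref{Cauchy}), the identity
(\ref{Dil}) implies
\begin{equation}\label{Dil2}
f(\A)=Q\rho(f)J,\qquad f\in H^\infty_{0,1}(\Sigma_\be),\ \be>\bn.
\end{equation}

\begin{theorem}\label{Dilation}
Let $X$ be a Banach space and let $1\leq p<\infty$. Let $\A=(A_1,\ldots,A_d)$ be a
commuting family of sectorial operators on $X$ which admits a joint functional
calculus, and let $\oH(A_k)<\nu_k<\pi$ for all $k$. Then $\A$ has a $\bn$-dilation
on $L^p([0,1];X)$ in which $J$ is an isometry and $Q$ is a contraction.
\end{theorem}

The proof rests on a scalar construction in one variable. Fix $0<\theta<\nu<\pi$.
Let $m$ be the measure on $\partial\Sigma_\nu$ equal to $\frac12\frac{dr}r$ on each
ray, where $r=|\lambda|$. Let $\alpha=\frac\pi{2\nu}$ and
$$
\psi(z)=\nu^{-\frac12}\,z^{\frac\alpha2}\,(1+z^{2\alpha})^{-\frac12},\qquad
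\psi_u(z)=\psi(e^{-u}z),\qquad z\in\Sigma_\nu,\ u\in\R.
$$
Since $\alpha>\frac12$, we have
\begin{equation}\label{psi}
|\psi_u(z)|\leq Ce^{-\frac14|\log|z|-u|},\qquad z\in\Sigma_\theta,\ u\in\R.
\end{equation}
Moreover $u\mapsto\psi_u$ is continuous from $\R$ into $H^\infty(\Sigma_\theta)$.
Writing the Poisson kernel as a square, as we do next, is in the spirit of
\cite{FW}. The cutting into scales $e^n$ is reminiscent of \cite{FMI}.

\begin{lemma}\label{Poisson}
If $f$ is bounded and continuous on $\overline{\Sigma_\nu}$ and holomorphic on
$\Sigma_\nu$, then
$$
f(z)=\int_{\partial\Sigma_\nu}f(\lambda)\,\psi(z/|\lambda|)^2\,dm(\lambda),
\qquad z\in\Sigma_\nu.
$$
In particular, $\int_\R\psi_u(z)^2\,du=1$.
\end{lemma}

\begin{proof}
For $z>0$, the substitution $z\mapsto z^\alpha$ turns this identity into the
Poisson formula of the right half-plane. Both sides are holomorphic on
$\Sigma_\nu$.
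\end{proof}

Let $\Delta=\{\lambda\in\partial\Sigma_\nu:1\leq|\lambda|<e\}$, so that
$m(\Delta)=1$. Let $S$ be the disjoint union of $\R\times\T$ and of two points
$a,b$. We equip $\R\times\T$ with the product of Lebesgue measure and normalized
Haar measure, and we give mass $1$ to each of $a$ and $b$. Define $u\colon S\to\R$
by $u(t,\tau)=t$ and $u(a)=u(b)=0$, and set
$$
\kappa(s,s')=e^{-\frac18|u(s)-u(s')|},\qquad s,s'\in S.
$$
This kernel satisfies the assumption of Schur's test. For $n\in\Z$,
$\lambda\in\Delta$ and $s\in S$, we define $v_n(\lambda,s)$ and $w_n(\lambda,s)$
in $H_0^\infty(\Sigma_\theta)$ by
\begin{align*}
v_n(\lambda,(t,\tau))&=\tau^n\psi_{n+t},&
v_n(\lambda,a)&=\psi_{n+\log|\lambda|},&
v_n(\lambda,b)&=-\psi_{n+\log|\lambda|},\\
w_n(\lambda,(t,\tau))&=\tau^{-n}\psi_{n+t},&
w_n(\lambda,a)&=\psi_{n+\log|\lambda|},&
w_n(\lambda,b)&=\psi_{n+\log|\lambda|}.
\end{align*}

\begin{lemma}\label{System}
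The following hold at each point $z$ of $\Sigma_\theta$, with a constant $C$
depending only on $\theta$ and $\nu$.
\begin{itemize}
\item[(1)] $\int_Sw_n(\lambda,s)v_{n'}(\lambda,s)\,ds=\delta_{nn'}$.
\item[(2)] $\sum_{n\in\Z}|v_n(\lambda,s)w_n(\lambda,s')|\leq C\kappa(s,s')$.
\item[(3)] $|v_n(\lambda,s)w_n(\lambda,s')|\,|1+z|^{-1}\leq
C\kappa(s,s')\,e^{-\frac18(n+u(s'))}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), the contributions of $a$ and $b$ cancel. The integral over $\R\times\T$
vanishes if $n\neq n'$, and equals $1$ if $n=n'$ by Lemma \ref{Poisson}. Next let
$x=\log|z|$. By (\ref{psi}), both $|v_n(\lambda,s)|$ and $|w_n(\lambda,s)|$ are at
most $Ce^{-\frac14|x-n-u(s)|}$. The triangle inequality then gives
$$
|v_n(\lambda,s)w_n(\lambda,s')|\leq C\kappa(s,s')\,e^{-\frac18|x-n-u(s')|}.
$$
Summing over $n$ yields (2). Since $|1+z|^{-1}\leq Ce^{-x/8}$ on $\Sigma_\theta$,
we also obtain (3).
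\end{proof}

\begin{proof}[Proof of Theorem \ref{Dilation}]
By Theorem \ref{Angle}, we may fix $\bo<\bt<\bn$ such that (\ref{FC}) holds. Let
$m_k,\Delta_k,v_n^k,w_n^k$ be the above objects for the pair $(\theta_k,\nu_k)$.
Set
$$
\Omega=\prod_{k=1}^d(\Delta_k\times S)\qquad\hbox{and}\qquad Y=L^p(\Omega;X).
$$
The space $\Omega$ is a standard Borel space with a non atomic $\sigma$-finite
measure, so $Y$ is isometrically isomorphic to $L^p([0,1];X)$. We denote the
variables by $\lambda_k\in\Delta_k$ and $s_k\in S$, and we let $A_k$ act pointwise
on $Y$.

\smallskip
{\it Step 1: idempotents.} For $1\leq k\leq d$ and $n\in\Z$, let $P_n^k$ be the
integral operator in the variable $s_k$ given by
$$
(P_n^ky)(\ldots,\lambda_k,s_k,\ldots)=\int_S
\bigl[v_n^k(\lambda_k,s_k)\,w_n^k(\lambda_k,s')\bigr](A_k)\,
y(\ldots,\lambda_k,s',\ldots)\,ds'.
$$
It is bounded on $Y$ by (\ref{FC}), Lemma \ref{System} (2) and Schur's test. It
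commutes with multiplication by bounded functions of
$(\lambda_1,\ldots,\lambda_d)$, and with $P^{k'}_{n'}$ for $k'\neq k$. Dropping
$k$ and $\lambda_k$ from the notation, the kernel of $P^k_nP^k_{n'}$ is obtained
by applying the functional calculus of $A_k$ to
$$
\int_S\bigl[v_n(s)w_n(s'')\bigr]\bigl[v_{n'}(s'')w_{n'}(s')\bigr]\,ds''
=\delta_{nn'}\,v_n(s)w_n(s').
$$
Indeed the integral converges absolutely in $H^\infty(\Sigma_{\theta_k})$ by Lemma
\ref{System} (2), and its value is given by Lemma \ref{System} (1). Thus
\begin{equation}\label{Orth}
P_n^kP_{n'}^k=\delta_{nn'}P_n^k.
\end{equation}

Let $\mathcal D_k$ be the set of all $y=(I+A_k)^{-1}y'$, where $y'\in Y$ is
supported by a set on which $u(s_k)$ is bounded. This is a dense subspace of $Y$.
Lemma \ref{System} (3) and Schur's test give $\norm{P_n^ky}\leq C_ye^{-n/8}$ for
such $y$, hence
\begin{equation}\label{Tail}
\sum_{n\geq0}\norm{P_n^ky}<\infty,\qquad y\in\mathcal D_k.
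\end{equation}

\smallskip
{\it Step 2: uniformly bounded homomorphisms.} Fix $N\geq1$. Let
$\mathcal N=\{-N,\ldots,N\}\cup\{-\infty\}$, let
$P^k_{-\infty}=I-\sum_{|n|\leq N}P_n^k$ and let $e^{-\infty}=0$. For
$f\in C_b(\Gamma_\bn)$, define
$$
\rho_N(f)=\sum_{n\in\mathcal N^d}
f(e^{n_1}\lambda_1,\ldots,e^{n_d}\lambda_d)\,P^1_{n_1}\cdots P^d_{n_d}.
$$
By (\ref{Orth}), the products $P^1_{n_1}\cdots P^d_{n_d}$ are mutually orthogonal
idempotents with sum $I$. Hence $\rho_N$ is a unital homomorphism.

To estimate it, write $f=\sum_\Lambda f_\Lambda$ as in (\ref{Comp}). The function
$f_\Lambda$ only depends on the variables indexed by $\Lambda$, and it vanishes
when one of them is zero. Consequently $\rho_N(f_\emptyset)=f(0)I$ and, for
$\Lambda\neq\emptyset$, $\rho_N(f_\Lambda)$ is an integral operator in the
variables $(s_k)_{k\in\Lambda}$. Its kernel is obtained by applying the joint
functional calculus to
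$$
\sum_{n\in\{-N,\ldots,N\}^\Lambda}f_\Lambda\bigl((e^{n_k}\lambda_k)_{k\in\Lambda}\bigr)
\prod_{k\in\Lambda}\bigl[v^k_{n_k}(\lambda_k,s_k)\,w^k_{n_k}(\lambda_k,s_k')\bigr](z_k).
$$
This function of $(z_k)_{k\in\Lambda}$ belongs to
$H_0^\infty(\prod_{k\in\Lambda}\Sigma_{\theta_k})$. By Lemma \ref{System} (2), it
is bounded by $C\norm f_\infty\prod_{k\in\Lambda}\kappa(s_k,s_k')$. Applying
(\ref{FC}) and Schur's test, we obtain
\begin{equation}\label{Unif}
\norm{\rho_N(f)}\leq CM\norm f_{\infty,\Gamma_\bn},
\end{equation}
where $C$ only depends on $\bt$ and $\bn$.

\smallskip
{\it Step 3: passing to the limit.} If $f$ only depends on the $k$-th variable,
then
\begin{equation}\label{One}
\rho_N(f)=f(0)I+\sum_{|n|\leq N}\bigl(f(e^n\lambda_k)-f(0)\bigr)P_n^k.
\end{equation}
If moreover $f$ is constant near $0$, only finitely many terms with $n<0$ occur.
Then (\ref{Tail}) and (\ref{Unif}) show that $\rho_N(f)$ converges strongly. Such
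functions are uniformly dense in $C_b(\partial\Sigma_{\nu_k})$. Using
multiplicativity and (\ref{Unif}) again, we see that $\rho_N(f)$ has a strong
limit $\rho(f)$ for every $f$ in the closure $\mathcal C$ of
$C_b(\partial\Sigma_{\nu_1})\otimes\cdots\otimes C_b(\partial\Sigma_{\nu_d})$. The
algebra $\mathcal C$ contains $C_0(\Gamma_\bn)$, and $\rho$ is a bounded
homomorphism on $\mathcal C$.

Let $\chi_j\colon\C\to[0,1]$ be continuous, compactly supported and equal to $1$
on $\{|\lambda|\leq e^j\}$. Regard it as a function of the $k$-th variable. By
(\ref{One}), $\norm{\rho(\chi_j)y-y}\leq\sum_{n\geq j}\norm{P_n^ky}$, which tends
to $0$ for $y\in\mathcal D_k$. Hence
$\rho(\chi_j\otimes\cdots\otimes\chi_j)\to I$ strongly. The restriction of $\rho$
to $C_0(\Gamma_\bn)$ is therefore non degenerate, and its canonical extension
agrees with $\rho$ on $\mathcal C$. Let $\B$ be the associated family.

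\smallskip
{\it Step 4: the dilation identity.} The set
$\Omega_a=\{s_1=\cdots=s_d=a\}\subset\Omega$ has measure $1$. Define
$$
Jx=1_{\Omega_a}\otimes x\qquad\hbox{and}\qquad Qy=\int_{\Omega_a}y.
$$
Then $J$ is an isometry and $Q$ is a contraction. Let
$f_k\in C_b(\partial\Sigma_{\nu_k})$ for $k=1,\ldots,d$. The operators
$\rho_N(f_k)$ act on different variables. Hence (\ref{One}) and the dilation
invariance of $m_k$ give
\begin{equation}\label{Prod}
Q\rho_N(f_1\otimes\cdots\otimes f_d)J=\prod_{k=1}^d\bigl(f_k(0)I+g_{k,N}(A_k)\bigr),
\end{equation}
where, with $\psi$ the function attached to $\nu_k$,
$$
g_{k,N}(\zeta)=\int_{e^{-N}\leq|\lambda|<e^{N+1}}
\bigl(f_k(\lambda)-f_k(0)\bigr)\,\psi(\zeta/|\lambda|)^2\,dm_k(\lambda).
$$
The functions $g_{k,N}$ belong to $H_0^\infty(\Sigma_{\theta_k})$ and are
uniformly bounded, by (\ref{psi}).

Take $f_k=1$ if $k\notin\Lambda$, and $f_k(\lambda)=(z_k-\lambda)^{-1}$ if
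$k\in\Lambda$. In the second case let $g_k=f_k-f_k(0)$, so that
$|g_k(\lambda)|\leq C\min\{1,|\lambda|\}$. Lemma \ref{Poisson} applied to $g_k$,
together with (\ref{psi}), yields
$$
|g_k(\zeta)-g_{k,N}(\zeta)|\leq Ce^{-N}+C\min\{1,(e^{-N}|\zeta|)^{\frac12}\},
\qquad\zeta\in\Sigma_{\theta_k}.
$$
Thus the functions $(g_k-g_{k,N})/(1+\zeta)$, which belong to
$H_0^\infty(\Sigma_{\theta_k})$, tend uniformly to $0$. It follows from (\ref{FC})
that $f_k(0)I+g_{k,N}(A_k)\to R(z_k,A_k)$ pointwise on the domain of $A_k$. Since
this domain is dense and the sequence is bounded, the convergence is strong on
$X$. Letting $N\to\infty$ in (\ref{Prod}), we obtain (\ref{Dil}).
\end{proof}

The converse of Theorem \ref{Dilation} follows at once from (\ref{Dil2}), so we
obtain the following characterization.

\begin{corollary}\label{Char}
Let $\A$ be a commuting family of sectorial operators on a Banach space $X$, let
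$\bt>\bo$ and let $1\leq p<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $\A$ admits an $H^\infty(\Sigma_{\bt'})$ joint functional calculus for
some $\bt'<\bt$.
\item[(ii)] $\A$ has a $\bn$-dilation on $L^p([0,1];X)$ for some $\bn<\bt$.
\item[(iii)] $\A$ has a $\bn$-dilation on some Banach space, for some $\bn<\bt$.
\end{itemize}
\end{corollary}

We now specialize to semigroups.

\begin{corollary}\label{Groups}
Let $X$ be a Banach space and let $1\leq p<\infty$. Let
$(T^1_t)_{t\geq0},\ldots,(T^d_t)_{t\geq0}$ be commuting bounded analytic
semigroups on $X$, with negative generators $A_1,\ldots,A_d$. The following are
equivalent.
\begin{itemize}
\item[(i)] $\A$ admits an $H^\infty(\Sigma_\bt)$ joint functional calculus with
$\theta_k<\frac\pi2$ for all $k$.
\item[(ii)] There exist commuting bounded $C_0$-groups
$(U^1_t)_{t},\ldots,(U^d_t)_{t}$ on $Y=L^p([0,1];X)$ and bounded maps
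$J\colon X\to Y$, $Q\colon Y\to X$ such that:
\begin{itemize}
\item[(a)] the negative generators of these groups admit an
$H^\infty(\Sigma_{\pi/2}\times\cdots\times\Sigma_{\pi/2})$ joint functional
calculus;
\item[(b)] $T^1_{t_1}\cdots T^d_{t_d}=QU^1_{t_1}\cdots U^d_{t_d}J$ for all
$t_1,\ldots,t_d\geq0$;
\item[(c)] $\oB(A_k)<\frac\pi2$ for all $k$.
\end{itemize}
\end{itemize}
\end{corollary}

\begin{proof}
Assume (i), so that (c) holds, and apply Theorem \ref{Dilation} with
$\nu_k=\frac\pi2$. The groups $U_t^k=\rho(e^{-t\lambda_k})$ satisfy (a), and (b)
follows from (\ref{Dil}) by uniqueness of Laplace transforms. Conversely, (b)
implies (\ref{Dil}) for $\re z_k<0$. By (a) and (\ref{Cauchy}), $\A$ therefore
admits a joint functional calculus, which gives a meaning to (c). Then (i) follows
from Theorem \ref{Angle} (2).
\end{proof}

\begin{remark}
Given (a) and (b), condition (c) holds whenever each $A_k$ is $R$-sectorial of
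$R$-type $<\frac\pi2$, by \cite[Proposition 5.1]{KW}. Theorem \ref{NoConv} below
shows that (c) cannot be omitted. Note also that Theorem \ref{Dilation} fails for
$\nu_k=\oH(A_k)$. Indeed, using Pisier's solution of the Halmos problem, one finds
a semigroup on Hilbert space with $\oH(A)=\frac\pi2$ which has no dilation into a
bounded group on Hilbert space, see \cite{Fa}.
\end{remark}

\section{Counterexamples on $L^p$-spaces}

Throughout this section, $1<p<\infty$ and $p\neq2$. On Hilbert space,
$\oH(A)=\omega(A)$ for any operator with an $H^\infty$ functional calculus, so the
value $p=2$ has to be excluded. Lacunary multipliers and non standard bases of
$\ell^p$ are familiar sources of counterexamples, see \cite{Fa}. We combine them
with a weighted shift which is small on each block of an unconditional
decomposition, but whose powers all have norm one.

For $m\geq1$ let $\varepsilon_m=m^{-|\frac12-\frac1p|}$. We consider norms on the
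space of complex arrays $(x_{\bf n})$ indexed by ${\bf n}\in\{1,\ldots,m\}^m$. For
$0\leq j\leq m$, let
$$
\norm x_{j}=\Bigl(\sum_{n_{j+1},\ldots,n_m}\Bigl(\sum_{n_1,\ldots,n_j}
|x_{\bf n}|^2\Bigr)^{\frac p2}\Bigr)^{\frac1p}.
$$
Let $Z_{m,j}$ be this space, equipped with $\norm\cdot_j$ if $p>2$ and with
$\norm\cdot_{m-j}$ if $p<2$. By H\"older's inequality in a single index, the
identity map $Z_{m,j}\to Z_{m,j+1}$ has norm $\varepsilon_m^{-1}$, and this norm
is attained at the constant arrays.

Let $Z$ be the $\ell^p$-sum of all the spaces $Z_{m,j}$. It is an $\ell^p$-sum of
finite dimensional Hilbert spaces, hence it is isomorphic to $\ell^p$ by
Pe\l czy\'nski's theorem \cite{Pel}. Its natural basis $(e_{m,j,{\bf n}})$ is
$1$-unconditional. Define
$$
Ve_{m,j,{\bf n}}=\varepsilon_m\,e_{m,j+1,{\bf n}}\quad(j<m),\qquad
Ve_{m,m,{\bf n}}=0.
$$
Then $V$ is a contraction on $Z$. If $c_{m,j}$ is the positive constant array of
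norm one in $Z_{m,j}$, then $Vc_{m,j}=c_{m,j+1}$ for $j<m$. For $\zeta\in\T$, the
unit vectors $x_m=(m+1)^{-1/p}\sum_j\zeta^{-j}c_{m,j}$ thus satisfy
$\norm{Vx_m-\zeta x_m}=(m+1)^{-1/p}$. Hence
\begin{equation}\label{App}
\hbox{every }\zeta\in\T\hbox{ is an approximate eigenvalue of }V.
\end{equation}

Enumerate the pairs $(m,{\bf n})$ by $r=1,2,\ldots$. Let $Z^{(r)}$ be the span of
the vectors $e_{m,j,{\bf n}}$, $0\leq j\leq m$, and let $\Pi_r$ be the coordinate
projection onto $Z^{(r)}$. This projection commutes with $V$. The restriction
$V_r$ of $V$ to $Z^{(r)}$ is nilpotent and $\norm{V_r}\leq\varepsilon_m$, so
$\norm{V_r}\to0$. Finally let $D=\sum_r2^{-r}\Pi_r$. For any bounded function $g$,
the operator $g(D)=\sum_rg(2^{-r})\Pi_r$ has norm $\sup_r|g(2^{-r})|$.

\begin{lemma}\label{Type0}
Let $\varphi(\zeta)=\sum_{j\geq0}a_j\zeta^j$ with $\sum_j|a_j|<\infty$ and
$a_0=1$. Then $A=D\varphi(V)$ is compact, has dense range, and is sectorial of
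type $0$.
\end{lemma}

\begin{proof}
The operator $D$ is compact. Each $L_r=\varphi(V_r)$ has spectrum $\{1\}$, so $A$
has dense range. Moreover $\norm{L_r-I}\to0$. Fix $\delta\in(0,\pi)$. Using a
Neumann series for large $r$, and treating the remaining $r$ one at a time, we get
$$
\norm{R(\zeta,L_r)}\leq C(1+|\zeta|)^{-1},\qquad\zeta\notin\Sigma_\delta,\ r\geq1.
$$
Let $z\notin\overline{\Sigma_\delta}$ and $\zeta=2^rz$. The operator
$$
N_r=zR(z,2^{-r}L_r)-\frac z{z-2^{-r}}\,I=\frac\zeta{\zeta-1}\,(L_r-I)R(\zeta,L_r)
$$
has norm at most $C\,2^r|z|(1+2^r|z|)^{-2}$. Hence $\sum_r\norm{N_r}$ is bounded
independently of $z$, and so is the norm of $zR(z,D)+\sum_rN_r\Pi_r$. On each
$Z^{(r)}$, this last operator is $z$ times the inverse of $z-A$. By density it
equals $zR(z,A)$.
\end{proof}

\begin{theorem}\label{Gap}
Let $\theta\in(0,\pi)$. On every infinite dimensional space $L^p(\Omega)$, there
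is a bounded sectorial operator $A$ with dense range such that
$$
\omega(A)=0\qquad\hbox{and}\qquad\oH(A)=\theta.
$$
On $\ell^p$, this operator can be chosen compact.
\end{theorem}

\begin{proof}
Let $A=De^{\theta V}$ on $Z\simeq\ell^p$. By Lemma \ref{Type0}, $\omega(A)=0$. Let
$\theta<\eta<\pi$, let $f\in H_0^\infty(\Sigma_\eta)$ and let $F=f\circ\exp$.
Cauchy's inequalities give
$|F^{(j)}|\leq j!\,\eta^{-j}\norm f_{\infty,\Sigma_\eta}$ on $\R$. On $Z^{(r)}$ we
have $A=\exp(-r\log2+\theta V_r)$, hence Taylor's formula yields
$$
f(A)=\sum_{j\geq0}\frac{\theta^j}{j!}\,F^{(j)}(\log D)\,V^j.
$$
Therefore $\norm{f(A)}\leq(1-\theta/\eta)^{-1}\norm f_{\infty,\Sigma_\eta}$, and
$\oH(A)\leq\theta$.

Computing on each $Z^{(r)}$ again, we find $A^{is}=D^{is}e^{is\theta V}$. The
operator $D^{is}$ is an isometry and $\pm i\in\sigma(V)$ by (\ref{App}). Hence
$\norm{A^{is}}\geq e^{\theta|s|}$, and $\oH(A)\geq\oB(A)\geq\theta$.

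Any infinite dimensional $L^p(\Omega)$ contains a complemented copy of $\ell^p$,
and it suffices to extend $A$ by the identity on a complement.
\end{proof}

\begin{remark}
On $L^p$, an operator with an $H^\infty$ functional calculus is $R$-sectorial, and
its $R$-sectoriality angle equals $\oH(A)$
\cite[Proposition 5.1 and Theorem 5.3]{KW}. So Theorem \ref{Gap} gives
$R$-sectorial operators on $L^p$ whose $R$-sectoriality angle is larger than
$\omega(A)$. This answers the general form of \cite[Problem 1]{Fa} in the
negative. We make no claim about its variants for positive or contractive
semigroups.
\end{remark}

Our last result shows that condition (c) in Corollary \ref{Groups} is needed,
already for $d=1$.

\begin{theorem}\label{NoConv}
There is a bounded operator $A$ on $L^p([0,1])$ such that $\omega(A)=0$ and $A$
has a $\frac\pi2$-dilation on $L^p([0,1])$, whereas
$\oB(A)=\oH(A)=\frac\pi2$.
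\end{theorem}

\begin{proof}
Let $\gamma(\zeta)=(1-i)(1-\zeta)^{1/4}$, whose Taylor series is absolutely
summable, and let $H=\gamma(V)$. Since $V$ is a contraction, $I-V$ is sectorial of
type $\frac\pi2$. Its fractional power $(I-V)^{1/4}$ is given by the binomial
series and is sectorial of type $\frac\pi8$, see e.g. \cite[Section 3]{AFLM}.
Hence $H$ is sectorial of type $\frac{3\pi}8$. Let $L=iI+H$. As $i+\gamma(0)=1$,
Lemma \ref{Type0} shows that $A_0=DL$ is sectorial of type $0$, with dense range.

We transfer $A_0$ to a space of Besov type built on $H$, in the spirit of Dore's
theorem \cite{Do}. Let $\psi$ and $m$ be as in Section 4, with $\nu=\frac\pi2$.
Let $W=L^p(i\R,m;Z)$, which is isomorphic to $L^p([0,1])$, and let operators on
$Z$ act pointwise on $W$. Set $\Psi(\lambda)=\psi(H/|\lambda|)$. By (\ref{Cauchy})
and (\ref{psi}),
$$
\norm{\Psi(\lambda)\Psi(\lambda')}\leq Ce^{-\frac18|\log|\lambda/\lambda'||}.
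$$
By Schur's test, the kernel $\Psi(\lambda)\Psi(\lambda')$ defines an operator
$P\in B(W)$, and $P$ commutes with $H$ and with all the $\Pi_r$. For $c\geq0$,
Lemma \ref{Poisson} and Fubini's theorem in (\ref{Cauchy}) give
\begin{equation}\label{Sub}
\int_{i\R}e^{-c\lambda''}\,\Psi(\lambda)\Psi(\lambda'')^2\Psi(\lambda')\,
dm(\lambda'')=e^{-cH}\,\Psi(\lambda)\Psi(\lambda').
\end{equation}
The case $c=0$ shows that $P^2=P$. We define $A=A_0P$ on $W$. It is the direct sum
of the restriction of $A_0$ to $PW$ and of the zero operator on $\ker P$. Hence
$\omega(A)=0$ and $\overline{\Ran(A)}=PW$.

The formula $[\rho(f)y](\lambda)=f((i+\lambda)D)\,y(\lambda)$ defines a non
degenerate contractive homomorphism $\rho\colon C_0(i\R)\to B(W)$. The associated
group is $[U_ty](\lambda)=e^{-t(i+\lambda)D}y(\lambda)$. Applying (\ref{Sub}) on
$Z^{(r)}$ with $c=2^{-r}t$, we obtain $PU_tP=e^{-tA_0}P$ for $t\geq0$. Therefore
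$$
e^{-tA}=PU_tP+(I-P),\qquad t\geq0.
$$
This is a dilation into the group $U_t\oplus I$ on $W\oplus W\simeq L^p([0,1])$,
with $Jy=(Py,y-Py)$ and $Q(y,y')=Py+y'-Py'$. Thus $A$ has a $\frac\pi2$-dilation,
and $\oH(A)\leq\frac\pi2$.

It remains to show that $\oB(A)\geq\frac\pi2$. Let $\widetilde H$ and
$\widetilde L$ be the restrictions of $H$ and $L$ to $PW$. Fix
$\zeta\in\T\setminus\{1\}$ and let $\mu=\gamma(\zeta)\neq0$. By (\ref{App}) there
are unit vectors $x_j\in Z$ such that $(H-\mu)x_j\to0$. Then
$f(H)x_j-f(\mu)x_j\to0$ for any $f\in H_0^\infty(\Sigma_{7\pi/16})$, by
(\ref{Cauchy}). Choose a continuous function $\xi$ with compact support in
$i\R\setminus\{0\}$ such that $\int\xi(\lambda)\psi(\mu/|\lambda|)\,dm(\lambda)=1$,
and let $y_j=P(\xi\otimes x_j)$. For each $\lambda\neq0$ we have
$\norm{y_j(\lambda)}\to|\psi(\mu/|\lambda|)|>0$, so $\liminf_j\norm{y_j}>0$ by
Fatou's lemma. On the other hand,
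$(\widetilde H-\mu)y_j=P(\xi\otimes(H-\mu)x_j)\to0$. Hence
$\mu\in\sigma(\widetilde H)$. Letting $\zeta\to1$, we get
$0\in\sigma(\widetilde H)$, that is, $i\in\sigma(\widetilde L)$.

The spectrum of $\widetilde L$ lies in $i+\overline{\Sigma_{3\pi/8}}$, which does
not meet $(-\infty,0]$. So $\widetilde L^{is}$ is defined by the Dunford calculus.
Computing on each block, we have $A^{is}=D^{is}\widetilde L^{is}$ on $PW$. Since
$D^{is}$ is an isometry, the spectral mapping theorem gives
$$
\norm{A^{-is}}=\norm{\widetilde L^{-is}}\geq|i^{-is}|=e^{\frac\pi2s},\qquad s>0.
$$
Thus $\frac\pi2\leq\oB(A)\leq\oH(A)\leq\frac\pi2$.
\end{proof}

\end{document}
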